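# Parallelizable $n$-manifolds that do not embed into $\mathbb R^{(3n-7)/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed parallelizable $k$-connected $n$-manifolds that have no topological embedding into $\mathbb R^{2n-2k-2}$, with $k$ as small as $(n+3)/4$. The obstruction is a double point number of an immersion. The manifolds come from $S^{k+1}\times S^{k+1}$-bundles, whose base is built by gluing two deleted products with a twist.

**Corollary.** *For $n=2^c+1\ge17$ some closed parallelizable $n$-manifold has no topological embedding into $\mathbb R^{(3n-7)/2}$. So the dimension $3(n+1)/2$ in Hirsch's conjecture cannot be lowered by more than $4$.*

## 1. Introduction and main results

**Introduction.**

Our subject is the Embedding Problem: *find the least dimension of a Euclidean space containing a given manifold*. See [Sk08] for a survey.

The paper [Sk10] classifies embeddings of closed $k$-connected $n$-manifolds into $\mathbb R^{2n-k-1}$. In that dimension the existence of an embedding is decided by one normal Stiefel–Whitney class. Here we study what obstructs embeddings when characteristic classes give nothing.

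A closed parallelizable $n$-manifold immerses into $\mathbb R^{n+1}$ [Hi59]. Let $e(n)$ be the least $m$ such that every such manifold has a topological embedding into $\mathbb R^m$. The following conjecture is usually attributed to M. Hirsch, cf. [Re90]. The additive constant varies between sources.

*Every closed parallelizable $n$-manifold embeds into $\mathbb R^m$ for $2m\ge3(n+1)$.*

De Sapio [DS65] embedded closed stably parallelizable $k$-connected $n$-manifolds into $\mathbb R^{2n-2k-1}$ for $k$ less than about $n/4$, with a possible exception for $n\equiv6 \pmod 8$. At the end of that range his dimension is about $3n/2$.

In the other direction, Hsiang and Szczarba [HS63] found parallelizable manifolds with no smooth embedding in any prescribed codimension. The dimension of their examples is exponential in the codimension. Exotic spheres give further smooth examples [HLS65], but they embed topologically in codimension one. I know of no earlier proof that $e(n)-n$ grows linearly along some sequence.

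This paper proves that the conjectured dimension is necessary, up to an additive constant, for infinitely many $n$. The conjecture itself is neither proved nor disproved here.

**Main results.**

Manifolds are smooth, and (co)homology has $\mathbb Z_2$ coefficients unless stated otherwise. The group $\mathbb Z_2$ acts on $N\times N$ by exchanging the factors and on spheres antipodally.

**Main Theorem 1.1.** *Let $q\ge4$ be a power of $2$ and let $b\ge3$ be odd. Put*
$$n=2(b-1)q+1,\qquad k=(b-2)q+1,\qquad m=2n-2k-2=2bq-2 .$$
*Then there is a closed parallelizable $k$-connected $n$-manifold $N$ that admits no equivariant map $N\times N-\operatorname{diag}\to S^{m-1}$. In particular, $N$ has no topological embedding into $\mathbb R^m$.*

**Corollary 1.2.** *(a) For $n=2^c+1\ge17$ there is a closed parallelizable $\frac{n+3}4$-connected $n$-manifold that has no topological embedding into $\mathbb R^{(3n-7)/2}$.*

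*(b) For $q,b$ as above and every $n>2(b-1)q$ we have $e(n)\ge 2bq-1$.*

*(c) $\limsup e(n)/n\ge3/2$.*

Part (a) is the case $b=3$, and it implies (c). For (b), multiply $N$ by a torus.

**Open Problem.** *(a) Is $e(n)\le 3n/2+O(1)$?*

*(b) Is $\liminf e(n)/n>1$? For $n=2^c-1$ Main Theorem 1.1 gives nothing.*

**Definition 1.3 of the double point number $I$.** Let $N$ be a closed $n$-manifold. Remove a thin invariant open tubular neighborhood of the diagonal from $N\times N$, and denote the quotient by $\mathbb Z_2$ by $N^*$. Its boundary is the projectivization of $TN$.

For $y\in H^i(N)$ let $P(y)\in H^{2i}(N^*)$ be the restriction of Steenrod's equivariant external square of $y$. Let $t$ be the class of the double cover of $N^*$. We use that $P$ is natural and has the following two properties [SE62, Qu71].

* (P1) On $\partial N^*$ we have $P(y)=\sum_l \operatorname{Sq}^ly\cdot t^{i-l}$.
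* (P2) If $y$ is Poincaré dual to a map $j:S\to N$ of a closed manifold, then $P(y)$ is dual to the map induced by $j\times j$.

For a general position immersion $g$, let $D(g)$ be the manifold of unordered pairs $\{x,x'\}$ with $x\ne x'$ and $g(x)=g(x')$. If $g:N\to\mathbb R^{2n-2i}$, then $D(g)$ is a closed $2i$-submanifold of $N^*$. Define
$$I(g,y):=\langle P(y),[D(g)]\rangle\in\mathbb Z_2 .$$

## 2. Proof of Main Theorem 1.1

**Main tools.**

For a double cover $\pi:\widetilde Z\to Z$ we denote

* by $\tau$ the covering involution;
* by $\lambda$ the associated line bundle over $Z$, and by $t$ the class $w_1(\lambda)$;
* by $\pi_*\xi$ the bundle over $Z$ with fibers $\xi_z\oplus\xi_{\tau z}$, where $\xi$ is a bundle over $\widetilde Z$.

Thus $\pi_*\mathbb R=\mathbb R\oplus\lambda$. We write $\alpha\sim\beta$ if the virtual bundles $\alpha$ and $\beta$ differ by a trivial one. Pullbacks are usually omitted from the notation.

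The first two lemmas reduce the theorem to the construction of a double cover with special properties. The next three construct it. The proofs of Lemmas 2.1–2.3 follow the proof of the theorem.

**Vanishing Lemma 2.1.** *Let $N$ be a closed stably parallelizable $n$-manifold. Suppose that $2i<n$ and that $\binom{n+1}i$ is even. If there is an equivariant map $N\times N-\operatorname{diag}\to S^{2n-2i-1}$, then $I(g,y)=0$ for every general position immersion $g:N\to\mathbb R^{2n-2i}$ and every $y\in H^i(N)$.*

**Bundle Lemma 2.2.** *Let $r\ge1$ be odd, $i\ge2$ and $n=r+2i$. Let $Z$ be a closed $r$-manifold with a double cover, and $\xi$ a bundle of rank $i$ over $\widetilde Z$. Suppose that*
$$t^r[Z]=1\qquad\text{and}\qquad TZ\oplus\pi_*\xi\sim0 .$$
*Then there are a closed parallelizable $(i-1)$-connected $n$-manifold $N$, a class $y\in H^i(N)$ and a general position immersion $g:N\to\mathbb R^{2n-2i}$ such that $I(g,y)=1$.*

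Call a pair of integers $(r,s)$ *admissible* if there are a closed $r$-manifold $Z$ with a double cover and a virtual bundle $\eta$ of rank $0$ over $\widetilde Z$ such that
$$t^r[Z]=1\qquad\text{and}\qquad TZ\sim(r+1-s)\lambda+\pi_*\eta .$$

**Gluing Lemma 2.3.** *If $q\ge4$ is a power of $2$, then $(2q-2,q)$ is admissible.*

**Addition Lemma 2.4.** *If $(r,s)$ and $(r,s')$ are admissible, then so is $(r,s+s')$.*

*Proof.* Let $(Z,\eta)$ and $(Z',\eta')$ realize the two pairs. Classify the double covers by mutually transversal maps $Z\to\mathbb RP^r$ and $Z'\to\mathbb RP^r$. Both maps have odd degree.

Their fiber product $Z''$ is a closed $r$-manifold mapping to $\mathbb RP^r$ with odd degree. So $t^r[Z'']=1$. Since $T\mathbb RP^r\sim(r+1)\lambda$, we have
$$TZ''\sim TZ+TZ'-(r+1)\lambda\sim(r+1-s-s')\lambda+\pi_*(\eta+\eta').\qquad\square$$

**Cutting Lemma 2.5.** *Suppose that $q\ge2$, that $(2q-2,s)$ is admissible, and that $i:=s-2q+2\ge q-1$. Then there are a closed $(2q-3)$-manifold $Z_1$ with a double cover and a bundle $\xi$ of rank $i$ over $\widetilde Z_1$ such that $t^{2q-3}[Z_1]=1$ and $TZ_1\oplus\pi_*\xi\sim0$.*

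*Proof.* Let $(Z,\eta)$ realize $(2q-2,s)$. Let $\Gamma$ be the $(q-2)$-skeleton of a triangulation of $\widetilde Z$. The involution $\tau$ is free and $2(q-2)<\dim Z$. So after a small isotopy of the triangulation we have $\Gamma\cap\tau\Gamma=\varnothing$.

Take a smooth function $\varphi:\widetilde Z\to\mathbb R$ that satisfies $\varphi\tau=-\varphi$, is positive on $\Gamma$, and has $0$ as a regular value. Put $\widetilde Z_1:=\varphi^{-1}(0)$ and $Z_1:=\widetilde Z_1/\tau$. Then $Z_1$ is dual to $t$ and has normal bundle $\lambda$. Hence
$$t^{2q-3}[Z_1]=1\qquad\text{and}\qquad TZ_1\sim-i\lambda+\pi_*\eta .$$

The space $\widetilde Z-\Gamma$ deformation retracts to the dual skeleton, which has dimension $q-1\le i$. So over this space the virtual bundle $\mathbb R^i-\eta$ is represented by a bundle $\xi$ of rank $i$. Restrict $\xi$ to $\widetilde Z_1\subset\widetilde Z-\Gamma$. Then $\pi_*\xi\sim i\lambda-\pi_*\eta\sim -TZ_1$. $\square$

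**Proof of Main Theorem 1.1.**

By the Gluing Lemma 2.3 and the Addition Lemma 2.4, the pair $(2q-2,bq)$ is admissible. Put
$$r:=2q-3\qquad\text{and}\qquad i:=(b-2)q+2=k+1 .$$
Then $i\ge q-1$, $\ n=r+2i$ and $m=2n-2i$. The Cutting Lemma 2.5 and the Bundle Lemma 2.2 give a closed parallelizable $k$-connected $n$-manifold $N$ together with $g$ and $y$ such that $I(g,y)=1$.

The binary expansion of $i$ contains the summand $q$, because $b-2$ is odd and $q\ge4$. The expansion of $n+1=2(b-1)q+2$ does not contain it. So $\binom{n+1}i$ is even. By the Vanishing Lemma 2.1 there is no equivariant map $N\times N-\operatorname{diag}\to S^{m-1}$.

A topological embedding $f:N\to\mathbb R^m$ would give such a map, namely
$$(x,x')\mapsto\frac{f(x)-f(x')}{|f(x)-f(x')|}.\qquad\square$$

**The double point number.**

As in the definition of the Whitney invariant in [Sk10], we compare two objects through the singular set of a homotopy between them.

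*Proof of the Vanishing Lemma 2.1.* Put $m:=2n-2i$ and $r:=m-n=n-2i$.

The formula $g(x)-g(x')$ defines a section of $m\lambda$ over $N^*$. This section has no zeros on $\partial N^*$, and its transversal zero set is $D(g)$. The given equivariant map defines a section without zeros.

Join the two sections by a general position section over $N^*\times[0,1]$. Its zero set is a cobordism from $D(g)$ to a closed $2i$-manifold $\Sigma\subset\partial N^*\times(0,1)$. So by (P1),
$$I(g,y)=\Big\langle\sum_l \operatorname{Sq}^ly\cdot t^{i-l},[\Sigma]\Big\rangle=\Big\langle\frac{\operatorname{Sq}y}{1+t},[\Sigma]\Big\rangle .$$
Here a non-homogeneous class is evaluated through its top component.

Over $\partial N^*$ we have $TN^*\cong TN\oplus(TN\otimes\lambda)\sim n\lambda$. The normal bundle of $\Sigma$ in $\partial N^*\times(0,1)$ is $m\lambda$. Hence the total normal Stiefel–Whitney class of $\Sigma$ is $\overline w=(1+t)^r$. By Wu's formula,
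$$\langle\overline w\cdot\operatorname{Sq}z,[\Sigma]\rangle=\langle z,[\Sigma]\rangle\qquad\text{for every }z\in H^*(\Sigma).$$

Put $u:=t+t^2+t^4+\dots$, so that $\operatorname{Sq}u=t$ and $u+u^2=t$. Apply the formula to $z=y(1+u)^{-r-1}$. We obtain
$$I(g,y)=c\,\langle y\,t^i,[\Sigma]\rangle,$$
where $c$ is the coefficient of $t^i$ in the power series $(1+u)^{-r-1}$. Since $t=u(1+u)$ and $dt=du$ modulo $2$,
$$c=\operatorname{Res}\frac{(1+u)^{-r-1}\,dt}{t^{i+1}}=\operatorname{Res}\frac{(1+u)^{-r-i-2}\,du}{u^{i+1}}=\binom{-r-i-2}{i}\equiv\binom{n+1}{i}\equiv0 .\qquad\square$$

We use Hirsch's theorem [Hi59] in the following form. *Let $\dim W<m$. Every monomorphism $TW\to\mathbb R^m$ is homotopic to the differential of an immersion, and the immersion can be chosen $C^0$-close to any given map. If the given map is an immersion near $\partial W$ whose differential there is the monomorphism, then everything can be kept fixed near $\partial W$.*

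**Bounding Lemma 2.6.** *Let $W$ be a compact manifold and $\nu$ a bundle of positive rank over $W$. Let $f:\partial W\to\mathbb R^m$ be a general position immersion with normal bundle $\nu|_{\partial W}$. Suppose that the trivialization of $T\partial W\oplus\nu$ given by $df$ extends to a stable trivialization of $TW\oplus\nu$. Then $D(f)$ bounds a compact manifold in $(W\times W-\operatorname{diag})/\mathbb Z_2$.*

*Proof.* The space $O/O(m+1)$ is $m$-connected and $\dim W\le m$. So the stable trivialization reduces, relative to $\partial W$, to an isomorphism $TW\oplus\nu\cong\mathbb R^{m+1}$. By Hirsch's theorem $f$ extends to a proper general position immersion $F:W\to\mathbb R^m\times[0,\infty)$. Then $\partial D(F)=D(f)$. $\square$

*Proof of the Bundle Lemma 2.2.* We may assume that $Z$ is connected. Put $m:=2n-2i=2(r+i)=n+r$.

*Step 1: a bundle $N'$ and an immersed submanifold $S$.* Put $\zeta:=\xi\oplus\mathbb R$ and $e_z:=(0,1)\in\zeta_z$. Let $U$ be the total space of $\pi_*\zeta$. A point of $U$ is an unordered pair $\{v,v'\}$ with $v\in\zeta_z$ and $v'\in\zeta_{\tau z}$.

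Let $N'\subset U$ consist of the pairs of unit vectors. This is an $S^i\times S^i$-bundle over $Z$, so it is a closed connected $n$-manifold. Its normal bundle in $U$ is spanned by the two radial directions and is isomorphic to $\pi_*\mathbb R$.

Let $B\to\widetilde Z$ be the unit ball bundle of $\zeta$, and put $S:=\partial B$. Then $\dim S=r+i=m/2$. Define
$$J:B\to U\quad\text{by}\quad J(v):=\{v,e_{\tau z}\}\ \text{ for }v\in\zeta_z,\qquad\text{and}\qquad j:=J|_S:S\to N'.$$
The map $j$ is an immersion with normal bundle $\tau^*\xi$. Its only double pairs are $\{e_z,e_{\tau z}\}$, and the two sheets are transversal there. So $D(j)=Z$, with the given double cover. Let $y'\in H^i(N')$ be the class dual to $j$.

*Step 2: a stable trivialization of $TN'$.* Choose a bundle $\beta$ over $Z$ and a trivialization $\phi$ of $\pi_*\mathbb R\oplus\beta$. We have
$$TU\oplus\beta\cong (TZ\oplus\pi_*\xi)\oplus(\pi_*\mathbb R\oplus\beta).$$
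So $TU\oplus\beta$ has a stable trivialization $\theta$. Over $N'$ this bundle is $TN'\oplus(\pi_*\mathbb R\oplus\beta)$. Cancelling $\phi$ from $\theta$ gives a stable trivialization of $TN'$.

Its pullback by $j$ is a stable trivialization of $TS\oplus\tau^*\xi$. This pullback extends to a stable trivialization of $TB\oplus\tau^*\xi$. Indeed, $J^*TU\cong TB\oplus\tau^*\xi\oplus\mathbb R$, and on $S$ the two radial directions are the normal to $S$ in $B$ and the last summand. The trivialization $J^*\theta$ is defined over all of $B$. So is $\phi$, because it is pulled back from $Z$.

The space $O/O(m)$ is $n$-connected, since $r\ge1$. So by Hirsch's theorem there is an immersion $g':N'\to\mathbb R^m$ with normal bundle $\mathbb R^r$ that induces the constructed stable trivialization. We take $g'$ in general position, also with respect to $j$.

*Step 3: $I(g',y')=1$.* The immersion $g'j:S\to\mathbb R^m$ has normal bundle $\tau^*\xi\oplus\mathbb R^r$. By Step 2 and the Bounding Lemma 2.6, a general position immersion close to $g'j$ has an even number of double points.

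We compute the same number from the section $g'j(p)-g'j(p')$ of $m\lambda$ over $S^*$, as in Herbert's formulas [He81]. Its zeros are of two kinds.

* There are transversal zeros $\{p,p'\}$ with $j(p)\ne j(p')$ and $\{j(p),j(p')\}\in D(g')$. By (P2), their number modulo $2$ is $I(g',y')$.
* There is the manifold $D(j)=Z$. The two sheets of $j$ span $TN'$ along it. So the differential of the section has kernel $TZ$, and its cokernel is the normal bundle of $g'$ tensored with $\lambda$, that is, $r\lambda$. Hence $Z$ contributes $w_r(r\lambda)[Z]=t^r[Z]=1$.

The total is even, so $I(g',y')=1$.

*Step 4: surgery.* We have $2i<n$. So framed surgeries on spheres of dimension less than $i$ turn $N'$ into an $(i-1)$-connected manifold $N$ [KM63, §§5, 6].

A closed connected stably parallelizable manifold of odd dimension $n$ is parallelizable if $\sum_{l\le(n-1)/2}\dim H_l$ is even [BK66]. One more framed surgery, on a trivial $(i-1)$-sphere, adds a connected summand $S^i\times S^{n-i}$. This changes the parity of the sum. So we may assume that $N$ is parallelizable.

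The trace $W$ of all these surgeries is stably framed. It is obtained from $N'$ by attaching handles of index at most $i$, so $y'$ extends to $W$. Let $y$ be the restriction of an extension to $N$.

Take a general position immersion $g:N\to\mathbb R^m$ with normal bundle $\mathbb R^r$ that induces the stable framing coming from $W$. Translate it so that its image misses $g'(N')$. By the Bounding Lemma 2.6, the union $D(g)\sqcup D(g')$ bounds a manifold over which the classes $P(y)$ and $P(y')$ extend. Hence $I(g,y)=I(g',y')=1$. $\square$

**A twisted double of a deleted product.**

*Proof of the Gluing Lemma 2.3.* Put $d:=q-1$. This number is odd and at least $3$. We construct a closed $2d$-manifold $Z$ with a double cover and a bundle $\eta$ of rank $d$ over $\widetilde Z$ such that
$$t^{2d}[Z]=1\qquad\text{and}\qquad TZ\sim\pi_*\eta .$$
This suffices, because $\pi_*\eta\sim d\lambda+\pi_*(\eta-\mathbb R^d)$ and $d=(2q-2)+1-q$.

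*Step 1: a manifold with a line field.* Put
$$M:=\mathbb RP^d\mathbin\#(\mathbb RP^{d-1}\times S^1).$$
Let $\ell$ be the line bundle over $M$ that is tautological on the first summand and is pulled back from the Möbius bundle over $S^1$ on the second. Put $x:=w_1(\ell)$.

Characteristic numbers in $x$ and the $w_l$ are additive under connected sum. Since $q$ is a power of $2$, we have $w(\mathbb RP^d)=(1+x)^q=1$. On the second summand $x^2=0$. Therefore
$$\Big\langle\frac{w(M)}{1+x},[M]\Big\rangle=1+w_{d-1}[\mathbb RP^{d-1}]=0,\tag{1}$$
$$\Big\langle\frac{\overline w(M)}{1+x},[M]\Big\rangle=1+\overline w_{d-1}[\mathbb RP^{d-1}]=1.\tag{2}$$
In (1) we used that $\mathbb RP^{d-1}$ has odd Euler characteristic. In (2) we used that the top normal class of a closed manifold of positive dimension vanishes.

Since $d$ is odd, $w_1(TM\otimes\ell)=w_1(M)+x$. By Poincaré duality, the twisted Euler class of $TM\otimes\ell$ lies in the group $H_0$ of $M$ with integer coefficients twisted by $x$. Since $x\ne0$ and $M$ is connected, this group is $\mathbb Z_2$. So the Euler class is detected by $w_d(TM\otimes\ell)[M]$, which is the number (1).

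Hence $TM\otimes\ell$ has a section without zeros, and so
$$TM=T'\oplus\ell$$
for some bundle $T'$. Let $\varepsilon$ be the automorphism $\mathrm{id}\oplus(-\mathrm{id})$ of this sum.

*Step 2: the manifold $Z$.* The boundary of the double cover of $M^*$ is the unit sphere bundle of $TM$, with the antipodal involution. The map $\varepsilon$ acts on it equivariantly. Glue two copies of the double cover along their boundaries by $\varepsilon$. We obtain a double cover
$$\widetilde Z\to Z:=M^*\cup_\varepsilon M^* .$$

*Step 3: $t^{2d}[Z]=1$.* As for any twisted double, $Z$ with its double cover is cobordant to the disjoint union of the ordinary double of $M^*$ and the mapping torus of the gluing map. The ordinary double bounds.

The mapping torus is the projectivization of the rank $d$ bundle
$$E:=T'\oplus(\ell\otimes\mu)\quad\text{over}\quad M\times S^1,$$
where $\mu$ is the Möbius bundle. On it $\lambda$ is the tautological line bundle. The fiber integral of $t^{d-1+l}$ is $\overline w_l(E)$. So
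$$t^{2d}[Z]=\overline w_{d+1}(E)[M\times S^1].$$

Put $a:=w_1(\mu)$, so that $a^2=0$. We have $\overline w(T')=\overline w(M)(1+x)$. Hence
$$\overline w(E)=\frac{\overline w(M)(1+x)}{1+x+a}=\overline w(M)+a\,\frac{\overline w(M)}{1+x}.$$
Now (2) gives $t^{2d}[Z]=1$.

*Step 4: the tangent bundle.* Subscripts $1$ and $2$ denote pullbacks from the two factors of $M\times M$. Call a subbundle $\eta\subset T(M\times M)$ *halving* if
$$T(M\times M)=\eta\oplus d\tau(\eta).$$
A halving subbundle gives an isomorphism $TM^*\cong\pi_*\eta$. Both of the following subbundles are halving:
$$\eta'=T'_1\oplus\ell_1\qquad\text{and}\qquad\eta''=T'_1\oplus\ell_2 .$$
We use $\eta'$ on the first copy of $M^*$ and $\eta''$ on the second.

Write a tangent vector to $M\times M$ at a point of the diagonal as $(h+w,h-w)$, where $h,w\in TM$. Along the diagonal we have
$$\eta'=\{w=h\}\qquad\text{and}\qquad\eta''=\{w=\varepsilon h\}.$$
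Identify the tube around the diagonal with a disc bundle in $TM$ by $w\mapsto(\exp w,\exp(-w))$. Then $\varepsilon$ defines an equivariant diffeomorphism $\widehat\varepsilon$ of the tube, which extends the gluing map. Along the diagonal its differential is $(h,w)\mapsto(h,\varepsilon w)$, and this carries $\eta'$ to $\eta''$.

So on a thin tube $d\widehat\varepsilon(\eta')$ is close to $\eta''$. Hence these two subbundles are homotopic through halving subbundles. Therefore the bundle over $Z$ obtained by gluing two copies of $TM^*$ by $d\widehat\varepsilon$ has the form $\pi_*\eta$, where $\eta$ has rank $d$.

The bundle $TZ$ is glued by $d\widehat\varepsilon$ composed with the reflection of the trivial line normal to $\partial M^*$. Add one more trivial line. The reflection can be rotated into the added line, where it extends over the second copy of $M^*$. Hence $TZ\oplus\mathbb R\cong\pi_*\eta\oplus\mathbb R$. $\square$

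## 3. Remarks

(a) *Why the twisted double is needed.* The obvious input for the Bundle Lemma 2.2 is $Z=\mathbb RP^r$ with a trivial bundle $\xi$. Then $(r+i+1)\lambda$ must be stably trivial over $\mathbb RP^r$. This forces $i$ to be exponentially large in $r$, so the codimension obtained is only logarithmic, as in [HS63]. The Gluing Lemma 2.3 allows $i$ to be about $r/2$.

The case $b=3$ is the best one this construction offers. For $b=1$ the rank $i=2-q$ would be negative.

(b) *Origin of the Gluing Lemma 2.3.* The lengths $2q-2$ were suggested by the Tate spectral sequence of $H\mathbb Z_2\wedge H\mathbb Z_2$ with the involution exchanging the factors. Meier, Shi and Zeng [MSZ23] relate a family of its differentials to the slice differentials of Hill, Hopkins and Ravenel [HHR16]. The passage from $\eta'$ to $\eta''$ is modeled on the norms of the Milnor generators that occur there. No result of those papers is used in the proofs above.

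(c) *Punctured manifolds.* Let $N$ and $m$ be as in Main Theorem 1.1, and let $N_0$ be the complement of an open ball in $N$. Then $N_0$ immerses into $\mathbb R^n$ [Hi59]. It has no topological embedding into $\mathbb R^{m-1}$, because adding a cone over its boundary would embed $N$ into $\mathbb R^m$.

So for $n=2^c+1\ge17$ there is a compact $n$-manifold that immerses into $\mathbb R^n$ but does not embed into $\mathbb R^{(3n-9)/2}$.

## References

[BK66] G. Bredon and A. Kosinski, *Vector fields on π-manifolds*, Ann. of Math. 84 (1966), 85–90.

[DS65] R. De Sapio, *Embedding π-manifolds*, Ann. of Math. 82 (1965), 213–224.

[He81] R. Herbert, *Multiple points of immersed manifolds*, Mem. Amer. Math. Soc. 250 (1981).

[HHR16] M. Hill, M. Hopkins and D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016), 1–262.

[Hi59] M. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.

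[HLS65] W. C. Hsiang, J. Levine and R. Szczarba, *On the normal bundle of a homotopy sphere embedded in Euclidean space*, Topology 3 (1965), 173–181.

[HS63] W. C. Hsiang and R. Szczarba, *On the embeddability and nonembeddability of certain parallelizable manifolds*, Bull. Amer. Math. Soc. 69 (1963), 534–536.

[KM63] M. Kervaire and J. Milnor, *Groups of homotopy spheres: I*, Ann. of Math. 77 (1963), 504–537.

[MSZ23] L. Meier, X. D. Shi and M. Zeng, *The localized slice spectral sequence, norms of Real bordism, and the Segal conjecture*, Adv. Math. 412 (2023).

[Qu71] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971), 29–56.

[Re90] E. Rees, *Problems concerning embeddings of manifolds*, Adv. in Math. (China) 19 (1990), 72–79.

[SE62] N. Steenrod and D. Epstein, *Cohomology operations*, Ann. of Math. Studies 50, Princeton, 1962.

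[Sk08] A. Skopenkov, *Embedding and knotting of manifolds in Euclidean spaces*, London Math. Soc. Lecture Note Ser. 347 (2008), 248–342; arXiv:math/0604045.

[Sk10] A. Skopenkov, *Embeddings of $k$-connected $n$-manifolds into $\mathbb R^{2n-k-1}$*, Proc. Amer. Math. Soc. 138 (2010), 3377–3389; arXiv:0812.0263.
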